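\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,longtable}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\A}{\mathbb A}\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\fh}{\mathfrak h}\newcommand{\fg}{\mathfrak g}\newcommand{\fz}{\mathfrak z}
\newcommand{\fc}{\mathfrak c}\newcommand{\fl}{\mathfrak l}\newcommand{\ft}{\mathfrak t}
\newcommand{\fsl}{\mathfrak{sl}}\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\bw}{\mathbf w}\newcommand{\bj}{\mathbf j}\newcommand{\bd}{\mathbf d}
\newcommand{\GIT}{\mathbin{/\mkern-6mu/}}
\newcommand{\hf}[1]{\tfrac{#1}{2}}
\DeclareMathOperator{\ad}{ad}
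\renewcommand{\arraystretch}{1.2}

\title{One-dimensional Slodowy slices in Vinberg representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Laga and Romano classified the families of curves given by Slodowy slices at subregular nilpotents in stably graded Lie algebras. We treat all nilpotents in all cyclic gradings. We give equations for every family with reduced fibres; the new ones include deformations of the space curve singularities $S_{2r+1}$ and $U_9$. Without reducedness, we show that the curves that occur are birational to those in Thorne's $ADE$ families, with exactly four exceptions. These come from $\Z/6\Z$-gradings and have genus $5$, $5$, $5$ and $17$. We also prove that every stable grading has a one-dimensional slice.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

Let $\theta$ be a $\mu_m$-action on a connected reductive group $H$. It defines a grading $\fh=\bigoplus_{i\in\Z/m\Z}\fh_i$ of the Lie algebra and a Vinberg representation of $G=(H^\theta)^\circ$ on $V=\fh_1$. A nilpotent $e\in V$ lies in an $\fsl_2$-triple $(e,h,f)$ with $h\in\fh_0$ and $f\in\fh_{-1}$. Restricting the quotient map to the graded Slodowy slice gives a flat morphism
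\[
\varphi\colon X_e=e+\fz_{\fh_1}(f)\longrightarrow B=V\GIT G .
\]
When $\varphi$ has relative dimension $1$ we call it a \emph{family of curves}. Such families are of arithmetic interest because rational orbits in $V$ often parametrize Selmer elements of the Jacobians of the fibres.

Building on Slodowy \cite{Slo}, Thorne \cite{Tho} showed that subregular nilpotents in stable $\mu_2$-gradings of type $A,D,E$ give the versal deformations of the simple plane curve singularities. Subregular slices for symmetric pairs had been studied earlier by Sekiguchi \cite{Sek}. The most general classification known to us is that of Laga and Romano \cite[Theorem 1.1]{LR}, who allow any $m$ but assume that $\theta$ is stable and $e$ is subregular. They also record two expectations based on computation \cite[Remark 1.6]{LR}. The first is that every stable grading has a family of curves. The second is that the stable gradings outside their list produce no interesting new families.

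\subsection{Results}

We remove both the stability and the subregularity hypothesis. Call a family of curves \emph{reduced} if its central fibre $\varphi^{-1}(0)$ is reduced; then all its fibres are. For stable $\theta$ this says that $e$ is good in the sense of \cite[\S3.4]{LR}, and it holds for all the families in \cite[Theorem 1.1]{LR}.

\begin{theorem}\label{thm:reduced}
Let $\theta$ be any $\mu_m$-action on $H$, and let $e\in V$ be any nilpotent element such that $X_e\to B$ is a reduced family of curves. Then $X_e\to B$ is isomorphic to the product of a family in Table \ref{tab:main} with the identity map of an affine space. Every family in the table other than the line arises from a stable grading of a simple group.
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Name & Equations & Example of $(H,m)$\\\hline
line & $\A^1\to\text{point}$ & $(A_1,3)$\\\hline
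$A_r$, $r\ge1$ & $y^2=x^{r+1}+p_2x^{r-1}+\dots+p_{r+1}$ & $m=2$\\
$B_r$, $r\ge2$ & $y^2=x^{2r}+p_1x^{2r-2}+\dots+p_r$ & $m=2$\\
$C_r$, $r\ge2$ & $xy^2=x^r+p_1x^{r-1}+\dots+p_r$ & $m=2$\\
$D_r$, $r\ge3$ & $xy^2+qy=x^{r-1}+p_1x^{r-2}+\dots+p_{r-1}$ & $m=2$\\
$E_6,E_7,E_8$ & versal deformations of $y^3=x^4$, $y^3=x^3y$, $y^3=x^5$ & $m=2$\\
$F_4$ & $y^3=x^4+(p_2x^2+p_8)y+p_6x^2+p_{12}$ & $(F_4,2)$\\
$G_2$ & $x^3+y^3+pxy=q$ & $(G_2,2)$\\
$G_2'$ & $y^2=x^3+px^2+q$ & $(G_2,2)$\\
$A_2^\circ$ & $y^2=x^3+p$ & $(G_2,3)$\\\hline
$A_3^\circ$ & $y^2=x^4+p$ & $(F_4,8)$\\
$D_4^\circ$ & $x^3+y^3=p$ & $(E_6,9)$\\
$G_2''$ & $y^2=(x^3+p_8x)^2+p_{24}$ & $(E_8,8)$\\
$A_5'$ & $y^2=(x^3+p_8x+p_{12})^2+p_{20}x+p_{24}$ & $(E_8,4)$\\
$U_9$ & $y^2+xz=p_{20}$,\quad $yz+x^4+p_8xy+p_{12}x^2=p_{24}$ & $(E_8,4)$\\
$S_{2r+1}$, $r\ge2$ & $xz=q$,\quad $y^2+z^2=x^{2r-2}+p_1x^{2r-4}+\dots+p_{r-1}$ & $(\mathrm{SO}_{4r},4)$\\\hline
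\end{tabular}
\caption{The reduced families of curves}\label{tab:main}
\end{table}

\begin{remark}[Notation of Table \ref{tab:main}]
The letters $p,q,p_i$ are coordinates on the base. The middle block consists of the subregular families of \cite{LR}; note that $B_2\simeq C_2$ and $A_3\simeq D_3$. For $G_2$ we have set $z=0$ in the surface computed in \cite[\S4.2]{LR}, which gives an equation different from the one printed in their table. Of the last block, only $A_3^\circ$ appears in \cite{LR}, as an example in the appendix. The central fibres of $S_{2r+1}$ and $U_9$ are not planar. They are Giusti's simple space curve singularities with those names \cite{Giu}. Proposition \ref{prop:classstable} and Table \ref{tab:cand} list, for each stable grading with $m\geq3$, all its reduced families of positive genus.
\end{remark}

Our second theorem has no hypothesis beyond the dimension of the fibres.

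\begin{theorem}\label{thm:all}
Let $X_e\to B$ be any family of curves, and let $Y$ be the smooth projective model of a component of a general fibre. Exactly one of the following holds.
\begin{enumerate}
\item $Y$ has genus at most $3$, or is hyperelliptic, or is a genus $4$ curve of the family $E_8$.
\item Up to a product with an affine space and composition with a finite map of the base, $X_e\to B$ is one of four slices in stable $\mu_6$-gradings:
\begin{center}
\begin{tabular}{l|cccc}
type of $(H,\theta)$ & ${}^2E_6$ & $E_7$ & $E_8$ & $E_8$\\
$H$-orbit of $e$ & $D_5(a_1)$ & $E_6(a_1)$ & $E_8(a_5)$ & $E_8(a_4)$\\
components of a general fibre & $1$ & $1$ & $5$ & $1$\\
genus of $Y$ & $5$ & $5$ & $5$ & $17$
\end{tabular}
\end{center}
All four exist, and in none of them is $Y$ hyperelliptic.
\end{enumerate}
\end{theorem}

The curves in Part 1 are those that already occur in Thorne's families. So the second expectation of Laga and Romano fails for families, and as a statement about birational types of curves it has exactly four exceptions. Their first expectation is correct.

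\begin{theorem}\label{thm:exist}
Let $\theta$ be a stable $\mu_m$-action on a simple group. Then every irreducible component of the nilpotent cone of $V$ contains an element $e$ for which $X_e\to B$ is a family of curves. This $e$ is nonzero unless $(H,m)$ is $(A_1,2)$ or $({}^2A_2,6)$.
\end{theorem}

For classical groups we find equations for the non-reduced families too. For the finitely many non-reduced families of positive genus in simple exceptional groups we do not find equations: we list the families and bound or compute their genus.

\begin{remark}
The little Weyl groups behind the last four rows of Table \ref{tab:main} are $G_9$, $G_{31}$ and $G(m,2,r)$. Goryunov and Baines \cite{GB} attached the same groups to equivariant function singularities. A different geometric construction for the $\mu_4$-grading of $E_8$ is given in \cite[Section 9]{GSW}.
\end{remark}

\subsection{Organization}

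Section \ref{sec:graded} collects background and proves Theorem \ref{thm:exist}. Section \ref{sec:curves} introduces our main tool, a homogeneous vector field along the fibres whose degree detects reducedness and controls the genus. It also reduces the problem to distinguished nilpotents in simple Lie algebras. Section \ref{sec:classical} treats classical groups with a determinant formula. Section \ref{sec:exc} treats exceptional groups and proves Theorem \ref{thm:reduced}. Section \ref{sec:four} studies the four exceptional slices and proves Theorem \ref{thm:all}. The appendix contains the numerical data, from which the finite checks can be done by hand.

\subsection{Notation}

\begin{itemize}
\item We work over $\C$. By the Lefschetz principle the theorems hold over every algebraically closed field of characteristic zero.
\item We put $\zeta=\exp(2\pi\sqrt{-1}/m)$, write $\theta$ also for $\theta(\zeta)$, and put $\fg=\fh_0$.
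\item We allow $e=0$, with $h=f=0$ and $X_0=V$.
\item For a multiset $\bw$ of numbers, $|\bw|$, $\sum\bw$ and $\prod\bw$ are its size, sum and product.
\end{itemize}

\section{Graded Lie algebras}\label{sec:graded}

\subsection{Invariant theory}

We use the following results of Vinberg \cite{Vin}; see \cite[\S2.1]{LR}. If $\fc\subset V$ is a Cartan subspace, then $B=\fc/W(\fc)$ for a complex reflection group $W(\fc)$, the little Weyl group. Write $r=\dim B$, and let $\bd$ be the multiset of degrees of $W(\fc)$. The map $\pi\colon V\to B$ is flat, each fibre has finitely many orbits, and $\mathcal N=\pi^{-1}(0)$ consists of the nilpotent elements. Hence $r\geq\dim V-\dim G$, and $B\to\fh\GIT H$ is finite.

The action $\theta$ is \emph{stable} if some vector has a closed orbit and a finite stabilizer. In that case $r=\dim V-\dim G$, and $\C[\fh]^H\to\C[V]^G$ is surjective \cite[Theorem 3.5]{Pan}, \cite[\S2.7]{LR}.

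\begin{proof}[Proof of Theorem \ref{thm:exist}]
A component $Z$ of $\mathcal N$ has dimension $\dim G$ and contains a dense orbit. That orbit is a quotient of $G$ by a finite group, so it is affine. Its complement in $Z$ contains $0$, and the complement of a dense affine open subset of a variety has pure codimension $1$. Since there are finitely many orbits, some orbit $G\cdot e\subset Z$ has codimension $1$. This codimension is the relative dimension of $X_e\to B$. If $e=0$ then $\dim G=1$, which happens only in the two stated cases.
\end{proof}

Now let $\fh$ be simple. Choose basic invariants of $\fh$ that are eigenvectors for $\theta$. Let $\bd^{\max}$ be the degrees of those basic invariants $I$ with $I(\theta x)=I(\zeta x)$, and put $a=|\bd^{\max}|$. These depend only on $m$ and the outer type of $\theta$. Call $m$ a \emph{stable order} if a stable $\mu_m$-action with this outer type exists.

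\begin{lemma}\label{lem:degrees}
\begin{enumerate}
\item We have $r\le a$. If $r=a$, then $\bd\le\bd^{\max}$ term by term.
\item If $m$ is a stable order, then $\theta$ is stable if and only if $r=a$, and then $\bd=\bd^{\max}$.
\item If $\theta$ is inner, then $m$ divides every element of $\bd$.
\item If $r=1$, the degree divides $\mathrm{lcm}(2,m)$. For $r=2$ and $r=3$ respectively, $\sum\bd$ is at most $18$ and $36$ if $m\in\{3,6\}$, and at most $20$ and $24$ if $m=4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The other basic invariants vanish on $V$, so Part 1 follows from the finiteness of $B\to\fh\GIT H$. If $\theta$ is inner, it is given by an element of $G$ acting on $V$ as $\zeta$, which gives Part 3.

Choose a $\theta$-stable Cartan subalgebra $\ft\supset\fc$, with Weyl group $W$. Then $\fc$ is the $\zeta$-eigenspace of $\theta|_\ft$. By \cite[\S\S3,4,6]{Spr}, the maximal $\zeta$-eigenspaces of elements of the coset $W\theta|_\ft$ have dimension $a$ and are conjugate, and the elements with a regular $\zeta$-eigenvector are conjugate. If $m$ is a stable order, such elements exist and fix no nonzero vector \cite[\S5.3]{RLYG}. So if $r=a$, a general element of $\fc$ has centralizer $\ft$ and $\ft\cap\fg=0$, and $\theta$ is stable. The converse and the equality $\bd=\bd^{\max}$ are in \cite[Theorem 3.5]{Pan}.

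Finally, $\fc$ is defined over $\mathbb Q(\zeta)$ and each element of $W(\fc)$ is induced by an element of $W$. So $W(\fc)$ is defined over $\mathbb Q(\zeta)$, and Part 4 follows from the Shephard--Todd classification.
\end{proof}

\subsection{Slices and their weights}

By \cite[Theorem 3.4]{LR}, the map $G\times X_e\to V$ is smooth, $X_e$ is a transverse slice at $e$, and $\varphi$ is faithfully flat. Two transverse slices at the same point are isomorphic as analytic germs over $B$ \cite[\S5.1]{Slo}.

Give a coordinate on $X_e$ the \emph{weight} $j+1$ if it is dual to a vector of $\ad h$-eigenvalue $-2j$. Then an invariant of degree $d$ has weight $d$. (These are half the weights used in \cite{LR}.) Let $\bw$ be the multiset of weights of $X_e$. If they are all multiples of $\kappa>0$, dividing by $\kappa$ gives a $\Gm$-action on $X_e$ that contracts it to $e$. Let $\bj$ be the multiset of eigenvalues of $\frac12\ad h$ on $\fz_\fg(e)$. Since $V=[\fg,e]\oplus\fz_{\fh_1}(f)$,
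\begin{equation}\label{eq:count}
|\bw|-|\bj|=\dim V-\dim G .
\end{equation}

\section{Families of curves}\label{sec:curves}

In this section $\varphi\colon X_e\to B$ is a family of curves, so $|\bw|=r+1$. Write $C=\varphi^{-1}(0)$, and write $C_b$ for a general fibre, which is smooth. The $\Gm$-orbits in $C\setminus\{e\}$ are the \emph{branches} of $C$.

\subsection{The vector field along the fibres}

The polynomial vector fields on $X_e$ that kill $\C[B]$ form a reflexive module of rank one. It is therefore free, with a homogeneous generator $\xi$ whose zero locus has codimension at least $2$. In particular $\xi$ has no zero on $C_b$. Let $\gamma$ be the degree of $\xi$, that is, the amount by which it raises weights. Put
\[
\delta=\textstyle\sum\bd-\sum\bw,\qquad \Pi=\prod\bd\big/\prod\bw,\qquad N=\gamma\,\Pi .
\]
The maximal minors of $d\varphi$ define a vector field of degree $\delta$. It equals $R\xi$ for a polynomial $R$ of weight $\delta-\gamma$.

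For $u\in\fz_\fg(e)$ we define another vector field $\xi_u$. The map $[f,V]\to V/\fz_{\fh_1}(f)$, $y\mapsto[y,x]$, is bijective for $x=e$, and hence for all $x\in X_e$ by contraction. So there is a unique polynomial map $\tilde u\colon X_e\to u+[f,V]$ such that $\xi_u(x)=[\tilde u(x),x]$ lies in $\fz_{\fh_1}(f)$. The $\xi_u(x)$ span $[\fg,x]\cap T_xX_e$, and $\xi_u$ has degree $j$ if $[h,u]=2ju$.

\begin{lemma}\label{lem:xi}
\begin{enumerate}
\item At each point of $C\setminus\{e\}$, the field $\xi$ is nonzero and tangent to the branch.
\item The multiset $\bj$ is nonempty and $\gamma\le\max\bj$. If $\theta$ is stable, then $\bj=\{\gamma\}$.
\item We have $\gamma\le\delta$, with equality if and only if $C$ is reduced.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E\in C\setminus\{e\}$. Nilpotent orbits are stable under scaling, so the transverse intersection $G\cdot E\cap X_e$ contains the branch through $E$ and is a smooth curve. Hence the $\xi_u(E)$ span the tangent line to the branch. Each $\xi_u$ is a multiple of $\xi$, which gives Part 1 and the first claim of Part 2.

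If $\theta$ is stable, then $|\bj|=1$ by \eqref{eq:count}; let $u$ span $\fz_\fg(e)$. The zero locus of $\xi_u$ is a cone meeting $C$ only in $e$, so it is finite over $B$. It contains no stable vector, so it has codimension at least $2$. Thus $\xi_u$ is a constant multiple of $\xi$.

If $R$ is constant, then $C$ is a complete intersection that is smooth away from $e$, so it is reduced. Conversely, if $C$ is reduced, the critical locus of $\varphi$ is finite over $B$ and does not dominate $B$. It then has codimension at least $2$, so $R$ is constant.
\end{proof}

\subsection{Points at infinity}

Let $c$ be the number of components of $C_b$. They all have the same genus $g$. A \emph{puncture} is a point of the smooth compactification of $C_b$ that is not in $C_b$. Let $\omega$ be the $1$-form on $C_b$ with $\omega(\xi)=1$. If $x_i$ are the coordinates on $X_e$, of weights $w_i$, and $P$ is a puncture, put
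\[
a_P=\max_i\bigl(-\mathrm{ord}_P(x_i)/w_i\bigr)>0 .
\]
For a local parameter $t$ at $P$, the point $(t^{a_Pw_i}x_i)_i$ tends to some $E\in C\setminus\{e\}$. We say that $P$ \emph{lies on} the branch through $E$.

\begin{lemma}\label{lem:genus}
We have $\mathrm{ord}_P\,\omega=a_P\gamma-1$ and $\sum_Pa_P=\Pi$. Consequently
\begin{equation}\label{eq:genus}
c\,(2g-2)+\#\{\text{punctures}\}=N .
\end{equation}
Moreover $g=0$ if and only if $\gamma\le0$, and $g\le3$ if $N\le6$.
\end{lemma}

\begin{proof}
Choose $i$ with $x_i(E)\ne0$. Then $(\xi x_i)(E)\neq0$ by Lemma \ref{lem:xi}(1). So $x_i$ and $\xi x_i$ have poles of orders $a_Pw_i$ and $a_P(w_i+\gamma)$ at $P$, which gives the order of $\omega=dx_i/\xi x_i$. Next choose a homogeneous polynomial $q$, of some weight $n>0$, with no zero on $C\setminus\{e\}$. The map $(\varphi,q)$ is finite of degree $n\Pi$, and $q$ has a pole of order $na_P$ at each $P$. Hence $\sum a_P=\Pi$. Taking the degree of $\omega$ gives \eqref{eq:genus}. If $\gamma>0$ then $\omega$ is regular, so $g>0$. The other claims follow from \eqref{eq:genus}.
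\end{proof}

\begin{lemma}\label{lem:node}
If $C$ is reduced and $\gamma\le0$, then $\varphi$ is the product of the line or of $A_1$ with an affine space.
\end{lemma}

\begin{proof}
The curve $C_b$ is the Milnor fibre of $C$, so $C$ has Milnor number $1+N\le1$. Thus $C$ is smooth or a node. In the first case $d\varphi_e$ is surjective, and $\varphi$ is a projection in suitable homogeneous coordinates. In the second case, equivariant versality \cite[\S2.5]{Slo} and positivity of the weights identify $X_e$ with $\{xy=p\}\subset\A^2_B$ for a homogeneous $p\in\C[B]$. Since $X_e$ is smooth, $p$ is a coordinate.
\end{proof}

If $E\in C\setminus\{e\}$, then $G\cdot E$ is open in $\mathcal N$, so the slice $X_E\to B$ is finite. Let $\bw_E$ be its weights and $n_E=\prod\bd/\prod\bw_E$ its degree.

\begin{lemma}\label{lem:branch}
Suppose that $\kappa>0$ divides all elements of $\bw$ and $\bw_E$, and divide all weights and degrees by $\kappa$. Let $k_E$ be the order of the stabilizer of $E$ in $\Gm$.
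\begin{enumerate}
\item $k_E$ divides $\gamma$, and $c$ divides $n_E$.
\item The punctures on the branch through $E$ satisfy $a_P\le1$ and $\sum a_P=n_E/k_E$. If $k_E=1$, they satisfy $a_P=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $i$ with $x_i(E)\ne0$. The function $\xi x_i/x_i$ has weight $\gamma$ and is nonzero at $E$, so $k_E\mid\gamma$. The hyperplane $\Sigma=\{x_i=x_i(E)\}$ of $X_e$ is a transverse slice at $E$, so there is an isomorphism of germs $\iota\colon(X_E,E)\to(\Sigma,E)$ over $B$. Let $\tilde B$ be the normalization of $B$ in $X_e$. It is a normal cone of degree $c$ over $B$. The map $\Sigma\to B$ factors through the irreducible germ of $\tilde B$ at its vertex, so $c\mid n_E$.

Each of the $n_E$ points $y\in X_E$ above $b$ gives a punctured disc in $C_b$:
\begin{equation}\label{eq:disc}
z\longmapsto z^{-1}\cdot\iota(z\cdot y),\qquad 0<|z|\ll1 .
\end{equation}
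Let $x\in C_b$ be close to a puncture $P$ on our branch. There are exactly $k_E$ values of $z$ for which $z\cdot x$ lies in $\Sigma$ and is close to $E$, and each determines one $y$. So the discs centred at $P$ cover a neighbourhood of $P$ with total degree $k_E$. On each disc $x_i$ is a constant times $z^{-w_i}$, so each has degree $1/a_P$. Part 2 follows.
\end{proof}

If one $\kappa$ works for all branches and $\gamma>0$, then in the original units \eqref{eq:genus} gives
\begin{equation}\label{eq:bound}
2g-2\le N(1-\kappa/\gamma).
\end{equation}

\subsection{Passing to Levi subalgebras}

Call $e$ \emph{distinguished for $\theta$} if $\fz_\fg(e,h,f)=0$.

\begin{lemma}\label{lem:core}
Suppose $\gamma>0$. There is a family of curves $\varphi'\colon X'\to B'$, attached to a distinguished nilpotent in a graded simple factor of a Levi subalgebra of $\fh$, such that $\varphi$ is a composite
\[
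X_e\simeq X'\times\A^n\xrightarrow{\varphi'\times\mathrm{id}}B'\times\A^n\xrightarrow{\psi}B
\]
of weight-preserving maps with $\psi$ finite. If $\varphi$ is reduced, then so is $\varphi'$, and $\psi$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $T$ be a maximal torus of $Z_G(e,h,f)$. Its Lie algebra acts on $X_e$ by vector fields of degree $0$ along the fibres, and these vanish because $\gamma>0$. So $X_e$ is also the slice at $e$ in $\fl=\fh^T$. The map from the quotient $B_\fl$ to $B$ is finite.

Write $\fl$ as the sum of its centre and of minimal $\theta$-stable semisimple ideals. The slice and the quotient split accordingly. One factor has relative dimension $1$, and the others are finite maps. If $\theta$ permutes $k$ simple ideals cyclically, their sum has the same Vinberg representation and slices as one of them with the automorphism $\theta^k$. The centralizer of the triple in $\fl\cap\fg$ is $\mathrm{Lie}\,T$, which is central in $\fl$. So the resulting nilpotent is distinguished.

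The map $\varphi'\times\mathrm{id}$ is faithfully flat. So if $C$ is reduced, then $\psi^{-1}(0)$ is a reduced point, and $\psi$ is an isomorphism.
\end{proof}

\begin{lemma}\label{lem:local}
Suppose $\varphi$ is reduced, and let $v$ be a singular point of a fibre, with Jordan decomposition $v_s+v_n$. The slice at $v_n$ in $\fl=\fz_\fh(v_s)$ is a reduced family of curves, and its germ at $v_n$ is isomorphic to the germ of $\varphi$ at $v$. If $v_s\in\fc$, the little Weyl group of $\fl$ is the stabilizer of $v_s$ in $W(\fc)$.
\end{lemma}

\begin{proof}
The critical points of $\varphi$ are the critical points of $\pi$ that lie in $X_e$, and each fibre contains finitely many. So $G\cdot v\cap X_e$ is finite and $X_e$ is a transverse slice at $v$. The translate by $v_s$ of the slice in $\fl$ is another one, since $\ad v$ is invertible on $\fh/\fl$. The two germs are therefore isomorphic over $B$. As in the previous proof, reducedness and flatness force $B_\fl\to B$ to be unramified, hence \'etale, at the image of $v_s$. All the claims follow.
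\end{proof}

By Lemmas \ref{lem:genus}, \ref{lem:node} and \ref{lem:core}, it suffices to prove Theorems \ref{thm:reduced} and \ref{thm:all} when $\fh$ is simple, $e$ is distinguished for $\theta$, and $\gamma>0$. Also $m\ge2$, since the relative dimension is even if $m=1$. From now on we assume that $\fh$ is simple and $e$ is distinguished, and we write
\[
\theta=s\circ\exp(\pi\sqrt{-1}\,\ad h/m).
\]
The automorphism $s$ has finite order and fixes $e,h,f$. A vector of $\fz_\fh(f)$ whose coordinate has weight $w$ lies in $V$ exactly when $s$ acts on it by $\zeta^w=\exp(2\pi\sqrt{-1}\,w/m)$.

\section{Classical groups}\label{sec:classical}

\subsection{A determinant formula}

Let $U=\bigoplus U_i$ be a sum of irreducible $\fsl_2$-modules of dimensions $\lambda_1\ge\lambda_2\ge\cdots$, with lowest weight vectors $v_i$. Give $U$ the symmetric form in which $\langle e^av_i,e^bv_j\rangle$ is $1$ if $i=j$ and $a+b=\lambda_i-1$, and is $0$ otherwise. Its adjoint satisfies $e^*=e$ and $f^*=f$. Let $\mathcal A$ be the space of matrices
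\[
A_{ij}=\delta_{ij}+\sum_w a_{ij,w}\,t^{-w},\qquad \hf{|\lambda_i-\lambda_j|}<w\le\hf{\lambda_i+\lambda_j},\quad w\in\hf{\lambda_i+\lambda_j}+\Z,
\]
where $a_{ij,w}$ has weight $w$. The next lemma is a version of constructions in \cite{MV,DKV}. We include a proof because we need its symmetries.

\begin{lemma}\label{lem:matrix}
There is a weight-preserving isomorphism $x\mapsto A$ from $e+\fz_{\fgl(U)}(f)$ to $\mathcal A$ with $\det(t-x)=t^{\dim U}\det A$. It takes $x^*$ to the transpose of $A$, and conjugation by scalars on the $U_i$ to conjugation by diagonal matrices.
\end{lemma}

\begin{proof}
View $t-x$ as a map $\ker e\oplus\mathrm{im}\,f\to\ker f\oplus\mathrm{im}\,e$. The block $\mathrm{im}\,f\to\mathrm{im}\,e$ is triangular with constant nonzero determinant. So its Schur complement $L$ is a polynomial matrix with the same determinant as $t-x$, and with the same cokernel over $\C[t]$. We have $(L^{-1})_{ij}=\langle v_i,(t-x)^{-1}v_j\rangle$, so $L$ has the stated symmetries. By homogeneity, $L$ lies in the space $\mathcal L$ of matrices for which $L_{ij}-\delta_{ij}t^{\lambda_i}$ has degree less than $(\lambda_i+\lambda_j)/2$.

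Embed $\mathcal A$ in $\mathcal L$ by multiplying $A_{ij}$ by $t^{(\lambda_i+\lambda_j)/2}$. Let $\mathcal U$ be the unipotent group of polynomial matrices $n$ for which $n_{ij}-\delta_{ij}$ has degree less than $(\lambda_i-\lambda_j)/2$. The map $\mathcal U\times\mathcal A\times\mathcal U\to\mathcal L$, $(n,A,n')\mapsto nA\,{}^tn'$, is a graded map of positively graded affine spaces with bijective differential at the origin. It is therefore an isomorphism, and we let $A$ be the middle component of $L$.

If $A$ is the identity matrix, then $x$ is conjugate to $e$, so $x=e$. The source and target of $x\mapsto A$ have the same weights by the Clebsch--Gordan formula. Hence this map is an isomorphism \cite[Lemma 3.2]{LR}.
\end{proof}

Let $\fh$ be $\fsl(U)$, $\fso(U)$ or $\fsp(U)$; triality is postponed to Section \ref{sec:exc}. We describe what it means for $e$ to be distinguished. If $\fh=\fsl(U)$ and $\theta$ is inner, then $e$ is regular and $\varphi$ has relative dimension $0$. Two cases remain.

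\emph{(a) $\fh=\fso(U)$ or $\fsp(U)$.} The centralizer of the triple in the isometry group is a product of orthogonal and symplectic groups, and $s$ is conjugation by an element with finite centralizer in it. So only orthogonal factors occur, and this element has eigenvalues $\pm1$. We may thus take the $U_i$ mutually orthogonal, with the element acting on $U_i$ by $(-1)^{\alpha_i}$. All $\lambda_i$ have the same parity. If $m$ is odd, then $\theta^m=1$ forces all $\alpha_i$ to be equal. Put $M=\mathrm{lcm}(2,m)$.

\emph{(b) $\fh=\fsl(U)$ and $\theta$ is outer.} The $\lambda_i$ are distinct, because a finite order automorphism of a simple Lie algebra has a nonzero fixed vector. Then $s$ is minus the adjoint for an $\fsl_2$-invariant form, in which the $U_i$ are orthogonal. Let $M$ be the order of $-\zeta$, and put $\alpha_i=\lambda_i$. If $M$ is even, then $\theta^m=1$ forces all $\lambda_i$ to have the same parity. We replace $\fsl(U)$ by $\fgl(U)$, which only adds a trivial factor $\A^1$ when $m=2$.

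In both cases the invariant form differs from $\langle\,,\rangle$ by the signs $(-1)^a$ on $e^av_i$ and a scalar on each $U_i$. So minus its adjoint acts on $\mathcal A$ by transposition, $t\mapsto-t$, and a diagonal conjugation. For suitable constants with $\epsilon_{ii}=\epsilon_{ij}\epsilon_{ji}=1$, the slice $X_e\subset\mathcal A$ is therefore given by
\begin{align*}
\text{(a)}\quad&a_{ji,w}=\epsilon_{ij}(-1)^wa_{ij,w},\qquad a_{ij,w}=0\ \text{ unless }\ \zeta^w=(-1)^{\alpha_i+\alpha_j};\\
\text{(b)}\quad&a_{ji,w}=\epsilon_{ij}(-\zeta)^wa_{ij,w}.
\end{align*}

Call the situation \emph{coloured} if $m$ is even in (a), or $M$ is odd in (b). Write $\lambda_i=k_iM+\ell_i$ with $0\le\ell_i<M$. In the coloured case, the \emph{colour} of $i$ is $\alpha_i+k_i\bmod2$. Call a pair $i<j$
\begin{itemize}
\item an \emph{inversion} if $\ell_i<\ell_j$ and, in the coloured case, $i$ and $j$ have the same colour;
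\item an \emph{edge} if $\ell_i+\ell_j\ge M$ and, in the coloured case, $i$ and $j$ have different colours.
\end{itemize}
Put $u=t^{-M/2}$. The equations above say that the following coefficients are coordinates on $X_e$.
\begin{itemize}
\item In $A_{ii}$: those of $u^2,u^4,\dots,u^{2k_i}$.
\item In $A_{ij}$ for $i<j$: those of $u^n$ for $k_i-k_j<n\le k_i+k_j$, subject to $n\equiv\alpha_i+\alpha_j\bmod 2$ in the coloured case. An inversion adds $n=k_i-k_j$, and an edge adds $n=k_i+k_j+1$.
\end{itemize}
The entry $A_{ji}(u)$ is a nonzero constant times $A_{ij}(u)$ in the coloured case, and a nonzero constant times $A_{ij}(-u)$ otherwise.

\subsection{Classification}

The determinant of $A$ is even in $u$. Put $T=t^M=u^{-2}$ and $k=k_1$. Then $\Phi=T^kA_{11}$ is a general monic polynomial of degree $k$ in $T$.

\begin{proposition}\label{prop:classical}
The slice $X_e\to B$ is a family of curves exactly in the ten cases below. In each case $k_j=0$ for $j\ge2$ unless stated otherwise, and all edges and inversions are listed. The coefficients of $\Phi$, together with those of $x,y,z$ that appear, are coordinates on $X_e$. The polynomial $F=T^r\det A$ is monic of degree $r$ and is given in the last column.
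\begin{center}\upshape\small
\begin{tabular}{|c|l|l|}\hline
1 & $k_2=1$; $1,2$ of the same colour & $\Phi\cdot(T-x)+y^2$\\
2 & $k_2=1$; $1,2$ of different colours & $\Phi\cdot(T-x)+y^2T$\\
3 & as in 2, with the edge $\{1,2\}$ & $T\Phi\cdot(T-x)+(yT+z)^2$\\
4 & as in 1, with one edge $\{1,j\}$ & $(T\Phi+z^2)(T-x)+y^2T$\\
5 & one inversion $\{1,j\}$ & $\Phi+y^2$\\
6 & as in 5, with one edge $\{j,j'\}$, $j'\neq1$ & $\Phi\cdot(T-x^2)+y^2T$\\
7 & edges $\{1,j\},\{1,j'\}$ & $T\Phi+y^2+z^2$\\
8 & edges $\{1,j\},\{j,j'\}$ & $\Phi\cdot(T-x^2)+y^2$\\
9 & a path of edges $\{j'',1\},\{1,j\},\{j,j'\}$ & $(T\Phi+z^2)(T-x^2)+y^2T$\\
10 & as in 5, with the edge $\{1,j\}$ & $T(\Phi+y^2)+z^2$\\\hline
\end{tabular}
\end{center}
Cases 5 and 7 may be coloured or not, case 10 is uncoloured, and the others are coloured.
\end{proposition}

\begin{proof}
Let $q$ be the number of edges and $I$ the number of inversions. Let $K=\sum_j(j-1)k_j$ in the coloured case, and let $K$ be twice this sum otherwise. Then $\dim X_e=\sum k_i+K+I+q$.

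Suppose $\{i,j\}$ and $\{i',j'\}$ are disjoint edges, with $i$ and $i'$ of the same colour if there are colours. Adding the two inequalities shows that $\{i,j'\}$ or $\{i',j\}$ is an edge. So the edges form a connected graph, with at most $q+1$ vertices. The degree of $A_{ij}$ in $u$ is at most $k_i+k_j$, or one more for an edge. Hence $\det A$ has degree at most $\sum k_i+\lceil q/2\rceil$ in $u^2$. If the graph is a star or a triangle, the degree is at most $\sum k_i+1$. Since $r$ is the dimension of the image of $\det A$, the relative dimension is at least
\[
K+I+\lfloor q/2\rfloor ,
\]
and it is at least $2$ if $q=3$ and the graph is not a path. If the displayed number is $0$, then $F$ is $\Phi$ or $T\Phi+y^2$, and $\varphi$ is finite. So in a family of curves exactly one of its three terms is $1$ and the others are $0$.

If there are edges, an index with the largest $\ell_i$ in its colour is joined to every vertex of the other colour. In the uncoloured case, an index with the largest $\ell_i$ is joined to every other vertex. When $I=0$, the first index of each colour (or index $1$, if uncoloured) has this property. This gives cases 1--4 if $K=1$, and cases 7--9 if $q\in\{2,3\}$. An inversion $i<j$ requires $k_i>k_j$. So when $I=1$ it is a pair $\{1,j\}$, and $\ell_j,\ell_1$ are the two largest remainders in their colour. This gives cases 5, 6 and 10.

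In each case the nonzero off-diagonal entries of $A$ form a tree. So $\det A$ involves them only through the products $A_{ij}A_{ji}$, and the constants can be removed by rescaling. Expanding gives the last column. In every row $F$ is a general monic polynomial of degree $\dim X_e-1$, so the relative dimension is $1$.
\end{proof}

\begin{proposition}\label{prop:classcurves}
In all ten cases, the components of a general fibre are rational or are double covers of rational curves. The reduced families of positive genus are $A_{r-1}\times\A^1$, $C_r$ and $B_r$ in cases 1, 2 and 8, together with $D_r$ and $S_{2r+1}$ in cases 3 and 9 when $F(0)$ is a square in $\C[B]$.
\end{proposition}

\begin{proof}
Write $F=TF_1+F(0)$. Eliminating $\Phi$ identifies the fibre of $X_e$ over $F$ as follows.
\begin{center}
\begin{tabular}{llll}
1: & $y^2=F(x)$ & 6: & $x^2y^2=F(x^2)$, if $F(0)\ne0$\\
2: & $xy^2=F(x)$ & 7: & $y^2+z^2=F(0)$\\
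3: & $z^2=F(0)$,\ \ $xy^2+2yz=F_1(x)$ & 8: & $y^2=F(x^2)$\\
4: & $xz^2=-F(0)$,\ \ $y^2+z^2=F_1(x)$ & 9: & $x^2z^2=-F(0)$,\ \ $y^2+z^2=F_1(x^2)$
\end{tabular}
\end{center}
In cases 5 and 10 the fibres are unions of lines. This proves the first claim, and cases 5, 7 and 10 have genus $0$.

The normal variety $B$ is finite over the space of polynomials $F$. In cases 1, 2, 4, 6 and 8 the general fibre above is irreducible, so $B$ is that space. In cases 3 and 9 it has two components, so $B$ is either that space or the double cover obtained by adjoining $\sqrt{F(0)}$. Setting $F=T^r$ now shows which central fibres are reduced.
\end{proof}

\begin{proposition}\label{prop:classstable}
Let $\theta$ be a stable action of type (a) or (b), with $m\ge3$ and $\dim B=r$. Up to trivial factors, its reduced families of positive genus are exactly those of positive genus in the following list.
\begin{center}\upshape
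\begin{tabular}{c|c|c|c|c|c}
$\fsl_{rM}$ & $\fsl_{rM+1}$ & $\fsp_{rM}$ & $\fso_{rM}$ & $\fso_{rM+1}$ & $\fso_{rM+2}$\\\hline
$A_{r-1}$ & $A_{r-1},B_r,C_r$ & $A_{r-1},C_r$ & $D_r,S_{2r+1}$ & $B_r$ & $B_r,C_r$
\end{tabular}
\end{center}
\end{proposition}

\begin{proof}
By \cite[\S7.2]{RLYG}, such a $\theta$ is coloured, has $M\geq3$, and is determined by $\fh$ and $m$. If the genus is positive, then $e$ is distinguished by Lemma \ref{lem:xi}(2). Put $n_0=\dim U-rM$. A general element of $X_e$ has characteristic polynomial $t^{n_0}F(t^M)$. Its centralizer shows that it is stable exactly when $n_0\le1$, or when $\fh$ is orthogonal, $n_0=2$, and $\theta$ acts nontrivially on the $\fso_2$ of its kernel.

The $\ell_i$ are even for $\fsp$, odd for $\fso$, and congruent to the colours modulo $2$ for $\fsl$. In cases 1 and 2 we have $n_0=\sum\ell_i$. This excludes both cases for $\fso$ with $n_0\le1$, and case 2 for $\fsl$ with $n_0=0$. For $\fso$ with $n_0=2$, the action on $\fso_2$ is trivial in case 1 and nontrivial in case 2. In case 8 we have $n_0=\sum\ell_i-M\geq1$. All invariants are restrictions from $\fh$, so $F(0)$ is a square only for $\fso$ with $n_0=0$, where it is the square of the Pfaffian.

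The remaining possibilities are realized by the following partitions $\lambda$, coloured as in Proposition \ref{prop:classical}. Put $L=(r-1)M$.
\begin{itemize}
\item $A_{r-1}$: $(L,M)$ or $(L,M,1)$.
\item $C_r$: $(L,M)$, $(L+1,M)$ or $(L+1,M+1)$.
\item $B_r$: $(L+1,M-1,1)$ or $(L+1,M-1,1,1)$.
\item $D_r$: $(L-1,M+1)$.
\item $S_{2r+1}$: $(L-1,M-1,1,1)$.\qedhere
\end{itemize}
\end{proof}

\section{Exceptional groups}\label{sec:exc}

In this section $(\fh,\theta)$ has type $G_2$, ${}^3D_4$, $F_4$, $E_6$, ${}^2E_6$, $E_7$ or $E_8$. Since $e$ is distinguished for $\theta$, the algebra $\fh^s$ is semisimple and $e$ is a distinguished nilpotent in it. There are finitely many such pairs $(e,s)$. The appendix lists them as the \emph{rows} of Table \ref{tab:data}, and explains how to read off $\bw$ and $\bj$ for each $m$.

\subsection{Classification: exclusion}

\begin{proposition}\label{prop:cand}
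Let $X_e\to B$ be a family of curves with $\gamma>0$. Then either $m=2$, $\theta$ is stable and $e$ is subregular, or $(e,s,m)$ appears in Table \ref{tab:cand}. Each entry in the first two blocks of that table is a family of curves in a stable grading. Those in the first block are reduced, and those in the second are not.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:xi} we have $\bj\neq\varnothing$ and $\sum\bw<\sum\bd$. So the following conditions hold.
\begin{enumerate}
\item[(i)] $2\le|\bw|\le a+1$, and $\bj\ne\varnothing$.
\item[(ii)] $\sum\bw$ is less than the bound for $\sum\bd$ given by Lemma \ref{lem:degrees}(1) or (4), with $r=|\bw|-1$.
\item[(iii)] If $m$ is a stable order and $|\bw|=a+1$, then $|\bj|=1$.
\end{enumerate}
We test these on each row of Table \ref{tab:data}. For $m=2$, condition (i) leaves only subregular $e$. If $s^2=1$, all weights are multiples of $\mathrm{lcm}(2,m)/2$, so (ii) forces $|\bw|\geq3$. For such rows only the orders with $a\ge2$ need to be tested. The entries that survive are those of Table \ref{tab:cand} and the stable subregular ones with $m=2$.

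Conversely, each entry of the first two blocks has $m$ a stable order, $|\bw|=a+1$ and $|\bj|=1$. Then $r\ge a$ by \eqref{eq:count}, so $\theta$ is stable and $\varphi$ has relative dimension $1$. By Lemma \ref{lem:xi}, $\gamma$ is the element of $\bj$, and $\varphi$ is reduced exactly when $\gamma=\sum\bd^{\max}-\sum\bw$.
\end{proof}

In the third block of the table, the entries for $\gamma$ and $N$ are the upper bounds given by $\gamma\le\min(\delta,\max\bj)$ and Lemma \ref{lem:degrees}. The last column is justified in \S\S\ref{subsec:eq}--\ref{subsec:nonred}.

{\small
\begin{longtable}{|c|c|l|l|c|c|l|}
\caption{Distinguished families of curves in exceptional types}\label{tab:cand}\\
\hline Type & $m$ & Rows & $\bw$ & $\gamma$ & $N$ & \\\hline\endfirsthead
\hline Type & $m$ & Rows & $\bw$ & $\gamma$ & $N$ & \\\hline\endhead
\multicolumn{6}{|l|}{\emph{Stable and reduced} ($*$ marks a subregular $e$)} & Family\\\hline
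$G_2$&3&$A_2^*$&$2,3$&1&1&$A_2^\circ$\\
${}^3D_4$&3&$A_2^*$&$2,3,4$&1&1&$A_2$\\
$F_4$&3&$F_4(a_1)^*$, $F_4(a_2)$&$3,6,6$&3&2&$B_2$\\
&4&$B_4^*$&$4,6,8$&2&1&$A_2$\\
&8&$A_3A_1$&$2,4$&2&2&$A_3^\circ$\\
$E_6$&3&$E_6(a_1)^*$&$3,6,6,9$&3&2&$A_3$\\
&9&$A_2A_2A_2$&$3,3$&3&3&$D_4^\circ$\\
${}^2E_6$&4&$C_4^*$, $F_4(a_1)$&$4,6,8$&2&1&$A_2$\\
$E_8$&3&$E_8(a_1)^*$&$6,12,15,18,24$&9&3&$A_4$\\
&4&$E_8(a_2)$&$4,8,12,12,20$&8&4&$A_5'$\\
&4&$E_7A_1$&$6,8,10,12,14$&14&8&$U_9$\\
&5&$E_8(a_1)^*$, $E_8(a_2)$&$10,15,20$&5&1&$A_2$\\
&8&$E_8(a_4)$, $E_8(a_5)$, $E_8(a_6)$, $E_8(b_6)$&$8,8,8$&8&3&$G_2$\\
&8&$D_8$, $D_8(a_1)$&$8,8,12$&4&1&$G_2'$\\
&8&$E_7(a_1)A_1$&$4,8,12$&8&4&$G_2''$\\\hline
\multicolumn{6}{|l|}{\emph{Stable and non-reduced}} & $\kappa$\\\hline
${}^3D_4$&6&$A_1A_1$&$1,2,3$&1&4&\\
$F_4$&4&$C_3A_1$&$2,4,6$&2&4&\\
&6&$C_3(a_1)A_1$&$3,3,3$&3&8&3\\
&6&$A_2A_2$&$2,2,4$&2&9&1\\
$E_6$&6&$A_5A_1$&$3,3,6$&3&4&\\
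${}^2E_6$&6&$F_4(a_2)$&$3,3,6,6$&3&6&\\
&6&$A_3A_1$&$\hf3,3,3,\hf9$&$\hf3$&16&$\hf3$\\
&6&$B_3A_1$&$\hf3,3,\hf9,6$&3&16&\S\ref{sec:four}\\
&12&$A_2A_2$&$2,4$&2&3&\\
$E_7$&6&$E_7(a_4)$&$6,6,6,6$&6&6&\\
&6&$D_6A_1$&$3,6,6,9$&3&4&\\
&6&$D_6(a_1)A_1$&$3,3,6,6$&3&12&3\\
&6&$A_7$&$3,3,6,9$&6&16&\S\ref{sec:four}\\
&14&$A_3A_3A_1$&$\hf7,\hf7$&$\hf7$&4&\\
$E_8$&6&$E_8(b_4)$&$6,6,6,12,12$&6&30&6\\
&6&$E_7A_1$&$6,9,12,15,18$&9&8&3\\
&6&$E_7(a_1)A_1$&$3,6,6,9,12$&3&40&3\\
&6&$E_7(a_3)A_1$&$3,6,6,6,9$&3&80&3\\
&6&$D_8(a_1)$&$3,6,6,9,12$&6&80&\S\ref{sec:four}\\
&6&$D_8$&$3,6,9,12,15$&9&48&\S\ref{sec:four}\\
&10&$E_7A_1$, $D_8$&$5,10,15$&5&4&\\
&10&$E_7(a_2)A_1$, $D_8(a_2)$&$5,5,10$&5&12&5\\
&10&$E_7(a_5)A_1$&$5,5,5$&5&24&5\\
&12&$D_8(a_1)$&$6,6,12$&6&4&\\
&12&$D_8(a_3)$, $E_7(a_3)A_1$, $E_7(a_4)A_1$&$6,6,6$&6&8&6\\
&12&$A_8$, $E_6(a_1)A_2$&$4,4,8$&4&9&2\\
&15&$E_6A_2$, $A_8$&$5,10$&5&3&\\
&15&$E_6(a_3)A_2$&$5,5$&5&6&\\
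&20&$D_5(a_1)A_3$&$5,5$&5&4&\\
&20&$A_4A_4$&$4,4$&4&5&\\
&24&$A_5A_2A_1$&$4,4$&4&6&\\\hline
\multicolumn{6}{|l|}{\emph{Non-stable candidates}} & If reduced\\\hline
$E_6$&2&$E_6(a_1)^*$&$2,4,6,6,8$&2&1&$A_2$\\
&4&$A_5A_1$&$2,4,6$&4&&Lemma \ref{lem:two}\\
$E_7$&3&$E_7(a_1)^*$, $E_7(a_2)$&$6,6,9,12$&3&1&$A_2$, $G_2'$ or $A_2^\circ$\\
&4&$D_6A_1$, $A_7$&$4,6,8$&2&1&$A_2$ or $A_2^\circ$\\
&9&$A_5A_2$&$3,6$&3&3&impossible\\
&12&$A_5A_2$&$4,4$&4&3&$D_4^\circ$\\
$E_8$&6&$D_8(a_2)$&$3,6,6,9$&9&&Lemma \ref{lem:two}\\
&9&$E_6A_2$, $A_8$&$6,9$&3&1&$A_2^\circ$\\
&14&$A_7A_1$, $D_5A_3$&$\hf7,7$&$\hf7$&2&$A_3^\circ$\\
&18&$E_6(a_1)A_2$&$6,6$&6&3&$D_4^\circ$\\
&18&$A_7A_1$&$\hf9,9$&$\hf9$&2&$A_3^\circ$\\
&18&$D_5A_3$&$\hf9,\hf9$&$\hf9$&4&impossible\\\hline
\end{longtable}}

\begin{lemma}\label{lem:two}
If $(E_6,4,A_5A_1)$ or $(E_8,6,D_8(a_2))$ gives a family of curves with $\gamma>0$, then that family is non-reduced and $g\le3$.
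\end{lemma}

\begin{proof}
The first pair $(e,s)$ comes from the row $C_3A_1$ of $F_4\subset E_6$. The two slices have the same dimension, so they coincide, and their maps to the bases differ by a finite map. The slice in $F_4$ is non-reduced with $N=4$.

In the second case $e$ has type $E_8(a_6)$. It is regular in $\fsl_9\subset\fh=\fsl_9\oplus\wedge^3\C^9\oplus\wedge^6\C^9$. The centralizer of the triple in $H$ is $S_3$, and $s$ is a transposition. Let $v\in\fsl_9$ be the matrix square of $e$. It spans the highest weight vectors with $j=2$, and lies in $\fh_{-1}$ by Table \ref{tab:data}.

Dividing alternating polynomials by the Vandermonde determinant identifies $\wedge^3(\C[t]/t^9)$ with the ring of symmetric polynomials $\C[\sigma_1,\sigma_2,\sigma_3]$ modulo relations of degrees $7,8,9$. Here $e$ and $v$ act as $\sigma_1$ and $\sigma_1^2-2\sigma_2$. So on the cokernel of $e$, the element $v$ maps degree $4$ nontrivially to degree $6$. Dually, $v$ acts nontrivially on the highest weight vectors with $j=3$ in $\wedge^6\C^9$. The highest weight vectors with $j=3$ in $\wedge^3\C^9\oplus\wedge^6\C^9$ form a sum of reflection representations of $S_3$, and the kernel of $\ad v$ is a proper submodule. Hence one such vector $u$ has $su=-u$ and $[u,v]\ne0$.

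This $u$ lies in $\fz_\fg(e)$. Using the Killing form, the derivative of $x\mapsto(v,x)$ along $\xi_u$ has linear part $z\mapsto([v,u],z)$ on $\fz_{\fh_1}(f)$, which is nonzero. So $\xi_u\neq0$ and $\gamma\le3$. Since $6\mid\delta$ by Lemma \ref{lem:degrees}(3), the family is non-reduced. Finally $\prod\bd\le12^3$ and $\prod\bw=972$, so $N<6$.
\end{proof}

\subsection{Equations for the reduced families}\label{subsec:eq}

We now justify the families named in Table \ref{tab:cand}. The stable subregular entries, including those with $m=2$, are covered by \cite[Theorem 1.1]{LR}. For $(E_6,2)$, the slice is obtained from Slodowy's subregular family \cite[\S8.7]{Slo} by setting the coordinates of odd weight to zero. This leaves $z^2=y^3+p_8y+p_{12}$.

For the other reduced non-stable entries, $\delta>0$ and Lemma \ref{lem:degrees} force $\bd=\bd^{\max}$. In the two entries marked impossible, $\delta$ then exceeds the bound for $\gamma$.

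In each remaining entry, consider in increasing order the basic invariants $p_d$ with $d\in\bw$. Inspection of the weights shows that, modulo the earlier ones, $p_d$ is either a coordinate or divisible by the square of a coordinate. The second possibility would make $C$ non-reduced. So these $p_d$ are coordinates on $X_e$. It follows that $C$ is a plane curve, except for $(E_8,4,E_7A_1)$.

If $r=1$, then $\varphi$ is a reduced quasi-homogeneous polynomial in two variables. The weights identify it as $A_2^\circ$, $A_3^\circ$ or $D_4^\circ$. For $(E_7,3)$ and $(E_7,4)$, completing the square and the cube gives $y^2=x^3+\alpha x+p$, where $p$ is the invariant of highest degree. The polynomial $\alpha$ is a coordinate, the square of a coordinate, or zero. This gives the stated families.

The other entries are stable. To determine them we apply Lemma \ref{lem:local} to the fibres over $b\ne0$. What has been proved so far, with Lemma \ref{lem:core} and Proposition \ref{prop:classcurves}, gives the following facts about any reduced family whose central fibre $C$ is singular.
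\begin{enumerate}
\item[(F1)] If $\bd=\{1,d\}$ with $d\le5$, or if $\bd=\{1,1,4,4\}$ and $C$ is planar, then $C$ is a node.
\item[(F2)] If $\dim\fh<248$ and $C$ is not planar, then $C$ is some $S_{2n+1}$, so it has four branches.
\item[(F3)] If $\dim\fh<248$, $r\le4$ and $C$ is $y^2=x^6$, then $\bd$ contains $M,2M,3M$ for some $M\geq2$.
\end{enumerate}
Also $W(\fc)\neq1$, since otherwise $\pi$ is linear. So singular fibres occur only over the branch locus of $\fc\to B$. We take the little Weyl groups from \cite[\S7.1]{RLYG} and their parabolic subgroups from \cite[Appendix C]{OT}.

\medskip\noindent\emph{The cases $(F_4,3)$, $({}^2E_6,4)$ and $(E_8,5)$.} The family is $y^2=x^4+\alpha px^2+q$ in the first case and $y^2=x^3+\alpha px+q$ in the others, with $\alpha\in\C$. The groups $W(\fc)$ are $G_5$, $G_8$ and $G_{16}$, whose reflections have order at most $5$. By (F1), the fibres over $b\ne0$ have only nodes. So $\alpha\ne0$.

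\medskip\noindent\emph{The case $(E_8,8)$.} Here $W(\fc)=G_9$ has two orbits of reflecting lines, with stabilizers of orders $2$ and $4$. Let $Q(x,y)$ be the restriction of $p_{24}$ to the plane $p_8=1$; it determines $p_{24}$ by homogeneity. By (F1), $Q$ has only nondegenerate critical points, and it has at most two critical values.

If $x,y$ have weights $8,12$, then $Q$ is $y^2$ minus a cubic with distinct critical points. This gives $G_2'$.

If the weights are $4,12$, then $Q=y^2-q(x^2)$ for a cubic $q$ with distinct nonzero critical points $t_1,t_2$. Since $q(t_1)\ne q(t_2)$, one of these values equals $q(0)$. So $q-q(0)$ is a multiple of $t(t-t_i)^2$, which gives $G_2''$.

If the weights are $8,8$, then $Q$ is a cubic with squarefree leading form, and its four nodes lie on at most two fibres. Suppose two fibres each have two nodes. Then each contains a line, and these lines are parallel, say $x=0$ and $x=1$. So $x(x-1)$ divides $\partial Q/\partial y$, and $x^2$ divides the leading form, a contradiction. Hence some fibre has three nodes and is a triangle. This determines $Q$ up to affine changes of variables, and gives $G_2$.

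\medskip\noindent\emph{The case $(E_8,4,E_7A_1)$.} The coordinates are $p_8,p_{12}$ and $x,y,z$ of weights $6,10,14$. Modulo $p_8$ and $p_{12}$, we have $p_{20}\in\langle y^2,xz\rangle$ and $p_{24}\in\langle yz,x^4\rangle$. If one of the four coefficients vanished, $C$ would not be a reduced curve. After rescaling, adding a multiple of $p_8x$ to $z$, and changing $p_{20},p_{24}$ by polynomials in $p_8,p_{12}$, we get
\[
p_{20}=y^2+xz,\qquad p_{24}=yz+x^4+\alpha p_8xy+\beta p_{12}x^2 .
\]
The curve $C$ is not planar and has two branches. If $\alpha\beta=0$, a fibre over some $b\ne0$ is isomorphic to $C$, contrary to (F2). So the family is $U_9$. Eliminating $z$ gives
\begin{equation}\label{eq:U9}
y^3=x^5+(p_8x^2+p_{20})y+p_{12}x^3-p_{24}x .
\end{equation}
A general curve \eqref{eq:U9} is a smooth member of the family $E_8$.

\medskip\noindent\emph{The case $(E_8,4,E_8(a_2))$.} The family has the form
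\[
y^2=x^6+q_8x^4+q_{12}x^3+q_{16}x^2+q_{20}x+p_{24},\qquad q_8=\alpha p_8,\quad q_{16}=\beta p_8^2,
\]
with $q_i\in\C[B]$ of weight $i$. Here $W(\fc)=G_{31}$. Its maximal proper parabolic subgroups have degrees $(2,2,3)$, $(2,3,4)$ and $(4,6,8)$. So by (F3) the sextic equals $x^6$ only for $b=0$. Hence the map from $B$ to the space of sextics is finite, and we may take $p_{12}=q_{12}$ and $p_{20}=q_{20}$.

The reflections of $G_{31}$ are all conjugate, so the branch locus $D\subset B$ is irreducible. It therefore equals the discriminant hypersurface of the sextic. The points with stabilizer $G(4,2,2)$ form a surface in $B$. That group has degrees $(4,4)$ and three classes of reflections, so $D$ has three local branches at such a point $b$. By (F1) the singular points over $b$ are nodes, and each node accounts for one branch. So the sextic has three double roots and is a square.

The squares $(x^3+\lambda x+\mu)^2$ form an irreducible surface, so a general square arises in this way. It satisfies $q_8\neq0$ and $4q_{16}=q_8^2$. Hence $\alpha\neq0$ and $4\beta=\alpha^2$, and the family is $A_5'$.

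\begin{proof}[Proof of Theorem \ref{thm:reduced}]
Lemma \ref{lem:node} treats $\gamma\le0$. If $\gamma>0$, apply Lemma \ref{lem:core}, followed by Proposition \ref{prop:classcurves} or by Proposition \ref{prop:cand}, Lemma \ref{lem:two} and the equations just found. The families in the middle block of Table \ref{tab:main} occur by \cite[Theorem 1.1]{LR}. Those in the last block occur by Propositions \ref{prop:classstable} and \ref{prop:cand}.
\end{proof}

\subsection{The non-reduced families}\label{subsec:nonred}

The entries in the second block of Table \ref{tab:cand} with $N>6$ lie in six stable gradings. In a stable grading, a point $E$ on a branch has $\fz_\fg(E)=0$. So $E$ is distinguished, and it is either regular or given by a row of Table \ref{tab:data} with $\bj=\varnothing$ and $|\bw|=a$. Reading off these rows gives the following possibilities.

\begin{center}\small
\begin{tabular}{|l|l|l|}\hline
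Grading & $\bw_E$ & $n_E$\\\hline
$(F_4,6)$, $(E_8,10)$, $(E_8,12)$ & multiples of $m/2$ & \\
$({}^2E_6,6)$ & $(6,9,12)$, $(3,6,9)$, $(3,6,6)$, $(3,3,6)$, $(3,3,3)$ & $1,4,6,12,24$\\
$(E_7,6)$ & $(6,12,18)$, $(6,6,12)$, $(6,6,6)$ & $1,3,6$\\
$(E_8,6)$ & $(12,18,24,30)$, $(6,12,18,24)$, $(6,12,12,18)$, & $1,5,10,$\\
 & $(6,6,12,18)$, $(6,6,12,12)$, $(6,6,6,12)$, $(6,6,6,6)$ & $20,30,60,120$\\\hline
\end{tabular}
\end{center}
In ${}^2E_6$ we have $n_E=6$ exactly when $E$ has type $D_5$. In $E_8$ we have $n_E=30$ exactly when $E$ has type $E_8(a_4)$.

\begin{proposition}\label{prop:small}
Apart from $U_9$ and the four entries marked \S\ref{sec:four}, every family of curves in Table \ref{tab:cand} has $g\le3$.
\end{proposition}

\begin{proof}
Lemmas \ref{lem:genus} and \ref{lem:two} cover all entries except those for which a number $\kappa$ is given. For these, the list above shows that $\kappa$ divides $\bw$ and every $\bw_E$. The right-hand side of \eqref{eq:bound} is then $0$, $9/2$ or $16/3$.
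\end{proof}

\section{Curves of genus $5$ and $17$ in $6$-gradings}\label{sec:four}

Divide all weights and degrees by $\kappa=3/2$ in type ${}^2E_6$, and by $\kappa=3$ otherwise. The four remaining families then have the following data.
\begin{center}
\begin{tabular}{|c|l|l|l|c|c|}\hline
& Type and row & $\bw$ & $\bd$ & $\gamma$ & $\Pi$\\\hline
I & ${}^2E_6$, $B_3A_1$ & $1,2,3,4$ & $4,6,8$ & 2 & 8\\
II & $E_7$, $A_7$ & $1,1,2,3$ & $2,4,6$ & 2 & 8\\
III & $E_8$, $D_8(a_1)$ & $1,2,2,3,4$ & $4,6,8,10$ & 2 & 40\\
IV & $E_8$, $D_8$ & $1,2,3,4,5$ & $4,6,8,10$ & 3 & 16\\\hline
\end{tabular}
\end{center}
In these units every element of every $\bw_E$ is even, by \S\ref{subsec:nonred}. Let $\tau$ be the action of $-1\in\Gm$ on $X_e$. It preserves $C_b$. It has no fixed point there, because $\dim X_e^\tau<r$. Lemmas \ref{lem:genus} and \ref{lem:branch} give
\begin{equation}\label{eq:sum}
\sum_{\text{branches}}n_E/k_E=\Pi .
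\end{equation}

\begin{lemma}\label{lem:stab}
In case IV every branch has $k_E=1$. In cases I and III exactly one branch has $k_E=2$, and it has $n_E=6$ and $n_E=30$ respectively.
\end{lemma}

\begin{proof}
In case IV we have $k_E\mid3$, and only the axis of weight $3$ could have $k_E=3$. If it were a branch, \eqref{eq:sum} would give $3\mid n_E$ and $n_E\le48$, so $n_E=30$. Then $E$ would have type $E_8(a_4)$, like $e$. This is impossible, since $H\cdot e\cap X_e=\{e\}$.

In case I, $X_e^\tau$ is the slice in $\fh^{s^2}=\fso_{10}\oplus\C$, where $e$ has Jordan type $(7,3)$ and $\alpha_1\ne\alpha_2$. In case III, it is the slice in $\fh^s=\fso_{16}$, where $e$ has type $(13,3)$ and $\alpha_1=\alpha_2$. Both belong to case 5 of Proposition \ref{prop:classical}, whose central fibre is a single line. The points of this line other than $e$ lie in a larger orbit of the orthogonal algebra, which must be the regular one. So they have type $D_5$ in $E_6$, and type $E_8(a_4)$ in $E_8$.
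\end{proof}

\begin{lemma}\label{lem:punct}
In all four cases there are exactly $\Pi$ punctures, and $\tau$ fixes each of them. The variable $z$ of \eqref{eq:disc} is a local parameter at the corresponding puncture.
\end{lemma}

\begin{proof}
The function $z\mapsto\iota(z\cdot y)$ is even, so $\tau$ acts on the disc \eqref{eq:disc} by $z\mapsto-z$ and fixes its centre. We have $k_E\le2$, so the disc has degree at most $2$. If it had degree $2$, then $z$ and $-z$ would give the same point of $C_b$, which would be fixed by $\tau$. So every disc has degree $1$, and $a_P=1$ for all $P$.
\end{proof}

\begin{lemma}\label{lem:comp}
We have $c=1$ in cases I, II and IV, and $c=5$ in case III.
\end{lemma}

\begin{proof}
Suppose that no branch has $n_E=1$. Then the left side of \eqref{eq:sum} is odd in case I, a multiple of $3/2$ in case II, and a multiple of $5$ in case IV. Each of these is false. So some $n_E$ equals $1$ in these cases, and $c=1$ by Lemma \ref{lem:branch}(1).

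In case III we first find the branches. The polynomial $R$ has weight $\delta-\gamma=14$ and has no zero on $C_b$. Near $E$, its restriction to $\Sigma$ is a unit times the Jacobian of $\Sigma\to B$, because $(\xi x_i)(E)\ne0$. The Jacobian of $X_E\to B$ is homogeneous of weight $\rho_E=\sum\bd-\sum\bw_E$. So \eqref{eq:disc} shows that $R$ has order $\rho_E-14$ at each puncture on the branch through $E$. For $n_E=1,5,10,20,30$ this order is $-14,-6,-2,0,2$.

The branch with $k_E=2$ carries $15$ punctures and contributes $30$ to the degree of the divisor of $R$. The other branches have $\sum n_E=25$ and must contribute $-30$. A branch with $n_E=1,5,10,20$ contributes $-14,-30,-20,0$ respectively. So there are exactly two other branches, with $n_E=5$ and $n_E=20$. In particular $c\mid5$.

The polynomials of weight $2$ on $X_e$ form a space of dimension $3$. Choose a nonzero one, $q$, that vanishes on two of the three branches. By \eqref{eq:disc}, the form $q\omega$ has at most a simple pole at each puncture, with residue $-w_i\,x_i(E)\,q(E)/(\xi x_i)(E)$. This depends only on the branch. By the residue theorem, $q$ vanishes on the third branch too. On each disc $q$ equals $z^{-2}q(\iota(z\cdot y))$, and the second factor is an even function vanishing at $0$. So $q$ has no poles, and it is locally constant on $C_b$. If $c$ were $1$, then $q$ would lie in $\C[B]$, which has no nonzero element of weight $2$. Hence $c=5$.
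\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
If $\gamma\le0$, then $Y$ is rational. Otherwise Lemma \ref{lem:core} reduces us to a distinguished nilpotent in a simple Lie algebra. Part 1 holds for classical types by Proposition \ref{prop:classcurves}, and for the stable subregular families with $m=2$ by their equations. For Table \ref{tab:cand} it holds by \eqref{eq:U9} and Proposition \ref{prop:small}, except in cases I--IV.

These four families exist by Proposition \ref{prop:cand}. By \eqref{eq:genus} and Lemma \ref{lem:punct} they satisfy $c(2g-2)=(\gamma-1)\Pi$. So Lemma \ref{lem:comp} gives $g=5,5,5,17$. The involution $\tau$ preserves each component $Y$ and has $8,8,8,16$ fixed points on it. An involution of a hyperelliptic curve of genus $g$ has either $2g+2$ fixed points or at most $4$. Hence $Y$ is not hyperelliptic.
\end{proof}

\appendix
\section{Weights in exceptional types}

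Finite order automorphisms $s$ with $\fh^s$ semisimple correspond to nodes of the twisted or untwisted affine Dynkin diagram, which also gives the eigenspaces of $s$ as $\fh^s$-modules \cite[Chapter 8]{Kac}. We name a pair $(e,s)$ by the Bala--Carter label of $e$ in $\fh^s$ \cite[Chapter 8]{CM}.

For each divisor $o$ of the order of $s$, take an eigenspace of $s$ whose eigenvalue has order $o$. Write it as a sum of $\fsl_2$-modules of dimensions $2w-1$, and let $\Lambda_o$ be the multiset of these $w$. It does not depend on the choice of eigenspace. Writing $\mathrm{ord}$ for the order in $\mathbb Q/\Z$, we have
\[
\bw=\bigcup_o\{w\in\Lambda_o:\mathrm{ord}(w/m)=o\},\qquad
\bj=\bigcup_o\{w-1: w\in\Lambda_o,\ \mathrm{ord}((w-1)/m)=o\}.
\]
The condition $\theta^m=1$ says that the order of $s$ divides $m$ if all $w$ are integers, and that $m\equiv2\bmod4$ otherwise.

Table \ref{tab:data} follows from the Clebsch--Gordan formula and the Jordan types of nilpotents on the adjoint and minimal modules, for which see \cite{Law}. For example, in the row $E_7A_1$ the $(-1)$-eigenspace is $(56)\otimes(2)$, and $56=28+18+10$. So $\Lambda_2=\{5,6,9,10,14,15\}$, and $m=4$ gives $\bw=\{6,8,10,12,14\}$ and $\bj=\{14\}$.

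A label in square brackets stands for a further row, with the same $e$, with $s=1$, and with the single list $\Lambda_1\cup\Lambda_2$. We omit the pairs with $e$ regular in $\fh$, for which $X_e\simeq B$ \cite[Theorem 3.5]{Pan}. Exponents denote multiplicities.

For inner types, $\bd^{\max}$ consists of the degrees of $\fh$ that are divisible by $m$. For ${}^2E_6$ it consists of those of $2,6,8,12$ that are divisible by $m$, and those of $5,9$ that are odd multiples of $m/2$. For ${}^3D_4$ it is $\{4,6\}$ if $m=3,6$, it is $\{4\}$ if $m=12$, and it is empty otherwise. The stable orders are as follows \cite[\S7.1]{RLYG}.
\begin{center}
\begin{tabular}{llll}
$G_2$: $2,3,6$ & ${}^3D_4$: $3,6,12$ & $F_4$: $2,3,4,6,8,12$ & $E_6$: $3,6,9,12$\\
${}^2E_6$: $2,4,6,12,18$ & $E_7$: $2,6,14,18$ & \multicolumn{2}{l}{$E_8$: $2,3,4,5,6,8,10,12,15,20,24,30$}
\end{tabular}
\end{center}

{\footnotesize
\begin{longtable}{|c|l|l|l|}
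\caption{Distinguished pairs $(e,s)$}\label{tab:data}\\
\hline Type & Row & $\Lambda_1$ & $o:\Lambda_o$ for $o>1$\\\hline\endfirsthead
\hline Type & Row & $\Lambda_1$ & $o:\Lambda_o$ for $o>1$\\\hline\endhead
$G_2$&$A_1A_1$ $[G_2(a_1)]$&$2^2$&$2:2,3$\\
&$A_2$&$2,3$&$3:2$\\\hline
${}^3D_4$&$G_2(a_1)$&$2^3,3$&$3:1,2^2$\\
&$A_2$&$2,3$&$3:2,4$\\
&$A_1A_1$&$2^2$&$2:2,3$;\quad $3:2$;\quad $6:1,2$\\\hline
$F_4$&$B_4$ $[F_4(a_1)]$&$2,4,6,8$&$2:3,6$\\
&$B_4(a_2)$&$2^4,3^2,4^2$&$2:2^2,3^2$\\
&$C_3A_1$ $[F_4(a_2)]$&$2^2,4,6$&$2:2,3,5,6$\\
&$C_3(a_1)A_1$ $[F_4(a_3)]$&$2^4,3,4$&$2:2^2,3^3,4$\\
&$A_2A_2$&$2^2,3^2$&$3:2^2,3,4$\\
&$A_3A_1$&$2^2,3,4$&$2:2^2,3,4$;\quad $4:2,3$\\\hline
$E_6$&$E_6(a_1)$&$2,3,4,5,6^2,8,9$&\\
&$A_5A_1$ $[E_6(a_3)]$&$2^2,3,4,5,6$&$2:2,3^2,4,5,6$\\
&$A_2A_2A_2$&$2^3,3^3$&$3:1,2^3,3^2,4$\\\hline
${}^2E_6$&$F_4(a_1)$&$2,3,4,6^2,8$&$2:1,3,5,6$\\
&$F_4(a_2)$&$2^3,3,4,5,6^2$&$2:3^2,4,5$\\
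&$F_4(a_3)$&$2^6,3^4,4^2$&$2:1^2,2^3,3^3$\\
&$C_4$&$2,4,6,8$&$2:3,5,6,9$\\
&$C_4(a_1)$&$2^2,3,4^2,6$&$2:2,3^2,5^2,6$\\
&$B_3A_1$&$2^2,4,6$&$2:1,3,4,5$;\quad $4:\hf3,\hf7,\hf9$\\
&$A_3A_1$&$2^2,3,4$&$2:1,3^2,5$;\quad $4:\hf3,\hf5,\hf7,\hf9$\\
&$A_2A_2$&$2^2,3^2$&$2:2,3$;\quad $3:2^2,3,4$;\quad $6:1,2,3$\\\hline
$E_7$&$E_7(a_1)$&$2,4,6^2,8,9,10,12,14$&\\
&$E_7(a_2)$&$2^2,4,5,6^2,8^2,9,10,12$&\\
&$D_6A_1$ $[E_7(a_3)]$&$2^2,4,6^2,8,10$&$2:3,4,5,6,8,9$\\
&$D_6(a_1)A_1$ $[E_7(a_4)]$&$2^3,4^2,5,6^2,8$&$2:2,3^2,4,5,6^2,7$\\
&$D_6(a_2)A_1$ $[E_7(a_5)]$&$2^4,3,4^3,5,6^2$&$2:2^2,3^3,4^2,5^2,6$\\
&$A_7$&$2,3,\dots,8$&$2:1,3^2,5^2,6,7,9$\\
&$A_5A_2$&$2^2,3^2,4,5,6$&$3:2^2,3,4^2,5,6$\\
&$A_3A_3A_1$&$2^3,3^2,4^2$&$2:1^2,2,3^3,4,5$;\quad $4:\hf3,\hf3,\hf5,\hf5,\hf7,\hf7,\hf9$\\\hline
$E_8$&$E_8(a_1)$&$2,6,8,10,12,14,15,18,20,24$&\\
&$E_8(a_2)$&$2,4,6,8,9,10,12^2,14,15,18,20$&\\
&$E_7A_1$ $[E_8(a_3)]$&$2^2,6,8,10,12,14,18$&$2:5,6,9,10,14,15$\\
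&$E_7(a_1)A_1$ $[E_8(b_4)]$&$2^2,4,6^2,8,9,10,12,14$&$2:3,4,6,7,8,9,11,12$\\
&$E_7(a_2)A_1$ $[E_8(b_5)]$&$2^3,4,5,6^2,8^2,9,10,12$&$2:2,3,4,5^2,6,8,9^2,10$\\
&$E_7(a_3)A_1$&$2^3,3,4^2,5,6^3,8^2,9,10$&$2:1,2,3,4,5^2,6^3,7,8,9$\\
&$E_7(a_4)A_1$&$2^5,3^2,4^3,5^2,6^4,7,8$&$2:1,2^3,3^3,4^2,5^3,6^3,7$\\
&$E_7(a_5)A_1$ $[E_8(a_7)]$&$2^7,3^4,4^5,5^3,6^3$&$2:2^3,3^6,4^5,5^3,6$\\
&$D_8$ $[E_8(a_4)]$&$2,4,6,8^2,10,12,14$&$2:3,5,6,8,9,10,12,15$\\
&$D_8(a_1)$ $[E_8(a_5)]$&$2^2,4,6^2,7,8^2,10,12$&$2:2,3,5,6^2,7,8,9,11,12$\\
&$D_8(a_2)$ $[E_8(a_6)]$&$2^2,4^3,5,6^2,7,8^2,10$&$2:2,3,4^2,5^2,6,7^2,8,9,10$\\
&$D_8(a_3)$ $[E_8(b_6)]$&$2^3,3,4^3,5,6^3,7,8^2$&$2:2,3^3,4^2,5^2,6^3,7,8,9$\\
&$D_8(a_5)$&$2^6,3^4,4^6,5^2,6^2$&$2:2^4,3^6,4^4,5^4,6^2$\\
&$E_6A_2$&$2^2,3,5,6,8,9,12$&$3:2,4,5,6,8,9,10$\\
&$E_6(a_1)A_2$&$2^2,3^2,4,5,6^2,8,9$&$3:2,3,4^2,5,6^2,7,8$\\
&$E_6(a_3)A_2$&$2^4,3^4,4^2,5^2,6^2$&$3:2^3,3^3,4^4,5^2,6$\\
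&$A_8$&$2,3,\dots,9$&$3:2,4^2,5,6,7,8,10$\\
&$A_7A_1$&$2^2,3,4,\dots,8$&$2:1,3^2,5^2,6,7,9$;\quad $4:\hf3,\hf5,\dots,\hf{15}$\\
&$D_5A_3$&$2^2,3,4^2,5,6,8$&$2:1,3^2,4,5^2,6,7$;\\
&&&$4:\hf3,\hf5,\hf7,\hf9,\hf9,\hf{11},\hf{13},\hf{15}$\\
&$D_5(a_1)A_3$&$2^3,3^2,4^3,5,6$&$2:2^3,3^2,4^3,5,6$;\quad $4:2^2,3^3,4^2,5^2,6$\\
&$A_4A_4$&$2^2,3^2,4^2,5^2$&$5:2^2,3^2,4^2,5,6$\\
&$A_5A_2A_1$&$2^3,3^2,4,5,6$&$2:2,3^2,4,5,6$;\quad $3:2^2,3,4^2,5,6$;\\
&&&$6:2,3^2,4^2,5$\\\hline
\end{longtable}}

\end{document}
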